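\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of the spectral data characterization for the matrix Sturm-Liouville operator with singular potential}
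\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko described all the possible spectral data (eigenvalues and weight matrices) of the matrix Sturm-Liouville operator on a finite interval with potential of class $W_2^{-1}$ and arbitrary separated self-adjoint boundary conditions. We give a short self-contained proof of her theorem in both directions. The potential is obtained from the Gelfand-Levitan equation. The eigenvalues are handled by one elementary counting lemma, which yields their numbering in the direct problem and the orthonormality of the reconstructed eigenfunctions in the inverse problem. No contour integration, Riesz bases, or stability of spectral data are needed.

\vspace{1cm}

\section{Introduction}

The subject of this paper is the following question: which numbers and matrices can be the eigenvalues and the weight matrices of a matrix Sturm-Liouville operator $-Y'' + Q(x)Y$ on a finite interval?

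For \textit{scalar} operators, the answer goes back to Gelfand and Levitan \cite{GL51} (see also the monographs \cite{Mar77, FY01}). Hryniv and Mykytyuk \cite{HM03} extended it to potentials of class $W_2^{-1}$. In the \textit{matrix} case, infinitely many eigenvalues may be multiple or nearly multiple, and a completeness condition has to be added to the asymptotics. For Dirichlet, Neumann, or Robin boundary conditions, characterization theorems are due to Chelkak and Korotyaev \cite{CK09}, to Mykytyuk and Trush \cite{MT10}, and to Bondarenko \cite{Bond11, Bond19}. The paper \cite{MT10} treats singular potentials by Krein's accelerant method, which Puyda \cite{Puy13} later applied to Dirac operators with general boundary conditions.

We consider the problem $L = L(\sigma, T_1, T_2, H_2)$:
\begin{gather} \label{eqv}
\ell Y := -(Y^{[1]})' - \sigma(x) Y^{[1]} - \sigma^2(x) Y = \la Y, \quad x \in (0, \pi), \\ \label{bc}
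V_1(Y) := T_1 Y^{[1]}(0) - T_1^{\perp} Y(0) = 0, \quad V_2(Y) := T_2 (Y^{[1]}(\pi) - H_2 Y(\pi)) - T_2^{\perp} Y(\pi) = 0.
\end{gather}
Here $\sigma = \sigma^{\dagger} \in L_2((0, \pi); \mathbb C^{m \times m})$, where $\dagger$ is the conjugate transpose, and $Y^{[1]} := Y' - \sigma Y$. The matrices $T_1$, $T_2$ are orthogonal projections in $\mathbb C^m$, $T^{\perp} := I - T$, and $H_2 = H_2^{\dagger} = T_2 H_2 T_2$. The corresponding operator acts on the vector functions $Y$ satisfying \eqref{bc} such that $Y$ and $Y^{[1]}$ are absolutely continuous and $\ell Y$ is square integrable. The potential is the distribution $Q = \sigma'$. Boundary conditions of the form \eqref{bc} arise as vertex conditions on metric graphs (see \cite{BK13}).

The spectral data of $L$ were characterized by Bondarenko \cite[Theorem~2.6]{Bond-inv}; her result is Theorem~\ref{thm:nsc} below. The only proof known to us occupies two papers. In \cite{Bond-dir}, necessity is derived from a matrix Rouch\'e theorem and contour integration of the Weyl matrix, and a Riesz basis theorem is established. In \cite{Bond-inv}, sufficiency is proved by the method of spectral mappings. That proof involves a Banach space built on groups of eigenvalues, a contour argument for the solvability of the main equation, series for $\sigma$ and $H_2$, auxiliary problems with truncated data, and the continuous dependence of the spectral data on the coefficients.

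Our aim is to prove the whole theorem by simpler means. No result of the papers mentioned above is assumed, but several ideas are borrowed. The plan of the sufficiency proof is that of Gelfand and Levitan, in the version given for singular scalar potentials in \cite{HM03}. From that paper we take the approximation of the kernel by partial sums, the form of the formula for $\sigma$, and the recovery of the right boundary condition from the Lagrange identity. The description of the leading asymptotic terms by one unitary matrix has a counterpart in \cite{Puy13}. Weight matrices are split into norming vectors as in \cite{Bond25}. Our counting lemma is a relative of Bari's theorem on quadratically close systems \cite[Chapter~VI]{GK69} and of the formula $\sum (1 - \| f_j \|^2)$ for the excess of a Parseval frame \cite{BCHL03}.

Section~2 introduces the spectral data and states the theorem. Section~3 contains four auxiliary lemmas, and necessity is proved in Section~4. In Section~5, the function $\sigma$ is constructed from the Gelfand-Levitan equation. Section~6 completes the proof of sufficiency and ends with a reconstruction algorithm.

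The simplification comes from three observations.

\begin{enumerate}
\item An eigenfunction with a large eigenvalue is close to an eigenspace of the problem with zero coefficients. The counting lemma (Lemma~\ref{lem:count}) and the orthonormality of the eigenfunctions then give all the asymptotics, with no study of the characteristic determinant.

\item The completeness condition says exactly that the Gelfand-Levitan operator is positive definite. Hence the main equation is solvable at once.

\item The reconstructed solutions satisfy Parseval's equality, and the same counting lemma forces them to be orthonormal. This identifies the spectral data and produces $H_2$, whatever the multiplicities are.
\end{enumerate}

\section{Preliminaries and main results}

We use the following {\bf notations}:

\begin{enumerate}
\item $\rho = \sqrt{\la}$ and $\rho_j = \sqrt{\la_j}$, with arguments in $[-\tfrac{\pi}{2}, \tfrac{\pi}{2})$ unless $\rho$ is an independent variable.
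\item $\| \cdot \|$ is the Euclidean norm of a vector or the operator norm of a matrix.
\item $\cH := L_2((0, \pi); \mathbb C^m)$. For vector or matrix functions, $(Y, Z)_x := \int_0^x Y^{\dagger} Z \, dt$ and $(Y, Z) := (Y, Z)_{\pi}$. Operators act on matrix functions column by column.
\item $C$ stands for various positive constants, and $\{ \eps_{\nu} \}$ for various non-negative $l_2$-sequences.
\end{enumerate}

Besides textbook facts on linear differential equations and compact operators, we need Plancherel's theorem and the Paley-Wiener theorem. The latter says that an entire function which is $O(e^{x |\mathrm{Im}\, \rho|})$ and is square integrable on $\mathbb R$ has the form $\int_{-x}^x k(t) e^{i \rho t} \, dt$ with $k \in L_2(-x, x)$.

Equation \eqref{eqv} is a first-order system for $(Y, Y^{[1]})$ with integrable coefficients. Therefore the solution of an initial value problem is entire in $\la$ and depends continuously on $\sigma \in L_2$, uniformly in $x$. Let $\vv(x, \la)$ and $\psi(x, \la)$ be the matrix solutions with
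$$
\vv(0, \la) = T_1, \quad \vv^{[1]}(0, \la) = T_1^{\perp}, \qquad \psi(0, \la) = -T_1^{\perp}, \quad \psi^{[1]}(0, \la) = T_1.
$$
The vector solutions satisfying $V_1(Y) = 0$ are precisely the functions $\vv(\cdot, \la) v$, $v \in \mathbb C^m$. If $\la$ is not an eigenvalue, there is a unique matrix solution $\Phi$ with $V_1(\Phi) = I$, $V_2(\Phi) = 0$. It equals $\psi + \vv M$, where $M(\la) := T_1 \Phi(0, \la) + T_1^{\perp} \Phi^{[1]}(0, \la)$ is the \textit{Weyl matrix}.

Put $p^{\perp} := \dim (\Ker T_1 \cap \Ker T_2)$ and order the set
$$
J := \{ (n, k) \colon n \ge 1, \, k = \overline{1, m} \} \cup \{ (0, k) \colon k = \overline{p^{\perp} + 1, m} \}
$$
lexicographically. We often write $j$ for $(n, k)$. The eigenvalues $\la_j$, $j \in J$, are numbered in non-decreasing order and repeated according to multiplicity. The residues $\al_j := \Res_{\la = \la_j} M(\la)$ are the \textit{weight matrices}, and $\{ \la_j, \al_j \}_{j \in J}$ are the \textit{spectral data} of $L$. The next lemma justifies these definitions.

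\begin{lem} \label{lem:weight}
The eigenfunctions of $L$ contain an orthonormal basis of $\cH$, the eigenvalues are real, and $\la_j \to +\iy$. If $Y_j = \vv(\cdot, \la_j) v_j$, $j \in J$, is any orthonormal basis of eigenfunctions, then
\begin{equation} \label{alv}
\al_j = \sum_{l \colon \la_l = \la_j} v_l v_l^{\dagger},
\end{equation}
and the vectors $v_l$ in this sum are linearly independent.
\end{lem}

\begin{proof}
Integration by parts gives $(\ell Y, Z) = (Y^{[1]}, Z^{[1]}) - (\sigma Y, \sigma Z) - (Y^{[1]})^{\dagger} Z \big|_0^{\pi}$, and hence the Lagrange identity
\begin{equation} \label{lagr}
(\ell Y, Z) - (Y, \ell Z) = \bigl( Y^{\dagger} Z^{[1]} - (Y^{[1]})^{\dagger} Z \bigr) \Big|_0^{\pi}.
\end{equation}
So the operator is symmetric. For non-real $\la$, variation of constants gives a resolvent with a bounded kernel. Thus the operator is self-adjoint and has compact resolvent. It is bounded below, because $\max \| Y \|^2 \le \pi^{-1} \| Y \|_{\cH}^2 + 2 \| Y \|_{\cH} \| Y' \|_{\cH}$ and so, on its domain,
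\begin{equation} \label{form}
(\ell Y, Y) = \| Y' \|_{\cH}^2 - 2\, \mathrm{Re}\, (\sigma Y, Y') - Y(\pi)^{\dagger} H_2 Y(\pi) \ge \tfrac12 \| Y' \|_{\cH}^2 - C \max \| Y \|^2 \ge -C \| Y \|_{\cH}^2.
\end{equation}

By \eqref{lagr}, $(\la - \la_l)(Y_l, \Phi) = v_l^{\dagger} V_1(\Phi) = v_l^{\dagger}$. Therefore, in $L_2$,
$$
\vv(\cdot, \la) M(\la) = \sum_{l \in J} \frac{\vv(\cdot, \la_l) v_l v_l^{\dagger}}{\la - \la_l} - \psi(\cdot, \la).
$$
Multiply this by $\la - \la_j$, take the scalar product with $\vv(\cdot, \la_j)$, and let $\la \to \la_j$. The Gram matrix $(\vv(\cdot, \la_j), \vv(\cdot, \la_j))$ is invertible, so we get \eqref{alv}. The vectors $v_l$ in \eqref{alv} are independent because the functions $Y_l$ are.
\end{proof}

Following \cite{Bond-dir}, we introduce
\begin{align*}
W^0(\rho) & := (T_2 T_1 + T_2^{\perp} T_1^{\perp}) \sin \rho \pi + (T_2^{\perp} T_1 - T_2 T_1^{\perp}) \cos \rho \pi, \\
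U^0(\rho) & := (T_2 T_1 + T_2^{\perp} T_1^{\perp}) \cos \rho \pi + (T_2 T_1^{\perp} - T_2^{\perp} T_1) \sin \rho \pi.
\end{align*}
Let $r_1 \le \dots \le r_m$ be the zeros of $\det W^0(\rho)$ on $[0, 1)$, and let $A_k := \pi \Res_{\rho = r_k} (W^0(\rho))^{-1} U^0(\rho)$. These objects have a simple meaning. Define the unitary matrices
\begin{equation} \label{Omega}
\Theta := T_1 + i T_1^{\perp}, \quad \Theta_2 := T_2 + i T_2^{\perp}, \quad \Omega := \Theta (T_2 - T_2^{\perp}) \Theta.
\end{equation}
Then $U^0 + i W^0 = e^{i \rho \pi} \Theta_2 \Theta^{-1}$ and $U^0 - i W^0 = e^{-i \rho \pi} \Theta_2^{-1} \Theta$, whence
\begin{equation} \label{WOmega}
2 i W^0(\rho) = e^{-i \rho \pi} \Theta_2 \Theta^{-1} (e^{2 \pi i \rho} - \Omega), \quad (W^0(\rho))^{-1} U^0(\rho) = i (e^{2 \pi i \rho} - \Omega)^{-1} (e^{2 \pi i \rho} + \Omega).
\end{equation}
Consequently, \textit{the numbers $e^{2 \pi i r_k}$ are the eigenvalues of $\Omega$, counted with multiplicities, and the matrices $A_k$ are the orthogonal projections onto its eigenspaces}. We put
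$$
\cN := \{ n + r_k \colon n \ge 0, \, k = \overline{1, m} \}, \qquad \nu_{nk} := n + r_k, \qquad \Pi_{\nu} := A_k \quad \text{for} \:\: \nu = n + r_k.
$$

It is convenient to work with the normalized solution
$$
y(x, \rho) := \vv(x, \rho^2)(T_1 + \rho T_1^{\perp}), \qquad z(x, \rho) := \rho^{-1} y^{[1]}(x, \rho).
$$
The superscript $0$ refers to the problem $L^0 := L(0, T_1, T_2, 0)$. Thus
\begin{gather} \nonumber
\vv^0 = \cos \rho x \, T_1 + \frac{\sin \rho x}{\rho} T_1^{\perp}, \qquad z^0 = -\sin \rho x \, T_1 + \cos \rho x \, T_1^{\perp}, \\ \label{y0}
y^0 = \cos \rho x \, T_1 + \sin \rho x \, T_1^{\perp} = \tfrac12 (e^{i \rho x} \Theta^{-1} + e^{-i \rho x} \Theta), \\ \label{Wy}
W^0(\rho) = T_2^{\perp} y^0(\pi, \rho) - T_2 z^0(\pi, \rho).
\end{gather}
For $\nu \in \cN$, let $E_{\nu}$ be the space of solutions of $L^0$ with $\la = \nu^2$. Let $P_{\nu}$ be the orthogonal projection onto $E_{\nu}$, and let $P_{\nu}(t, s)$ be its kernel.

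\begin{lem} \label{lem:zero}
We have $\cH = \bigoplus_{\nu \in \cN} E_{\nu}$, and $\dim E_{\nu}$ is the number of elements of $\Lambda_{\nu} := \{ j \in J \colon \nu_j = \nu \}$. For $\nu > 0$, the map $a \mapsto \sqrt{2/\pi} \, y^0(\cdot, \nu) a$ is an isometry of $\Ran \Pi_{\nu}$ onto $E_{\nu}$. In particular, $P_{\nu}(t, s) = \frac{2}{\pi} y^0(t, \nu) \Pi_{\nu} y^0(s, \nu)^{\dagger}$.
\end{lem}

\begin{proof}
By \eqref{form}, an eigenfunction of $L^0$ satisfies $\| Y' \|_{\cH}^2 = \la \| Y \|_{\cH}^2$, so $\la \ge 0$. For $\rho > 0$, relations \eqref{WOmega} and \eqref{Wy} show that $Y = y^0(\cdot, \rho) a$ is an eigenfunction if and only if $\Omega a = e^{2 \pi i \rho} a$, $a \ne 0$. Integrating the identity $\| Y \|^2 + \rho^{-2} \| Y' \|^2 = \| a \|^2$, we get $2 \| Y \|_{\cH}^2 = \pi \| a \|^2$.

The solutions for $\la = 0$ are the constants from $\Ran T_1 \cap \Ran T_2$. Denote the dimension of this space by $p$. The kernel of $W^0(0) = T_1 - T_2$ is $(\Ran T_1 \cap \Ran T_2) \oplus (\Ker T_1 \cap \Ker T_2)$. Hence exactly $p + p^{\perp}$ of the numbers $r_k$ vanish, and exactly $p$ indices $j \in J$ have $\nu_j = 0$. The decomposition of $\cH$ now follows from Lemma~\ref{lem:weight}.
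\end{proof}

Now let $\{ \la_j, \al_j \}_{j \in J}$ be any collection of numbers and $(m \times m)$-matrices, the numbers being listed in non-decreasing order. Put $\al_j' := \al_j$ if $j$ is the first index at which the value $\la_j$ occurs, and $\al_j' := 0$ otherwise.

\begin{thm}[Bondarenko \cite{Bond-inv}] \label{thm:nsc}
Fix orthogonal projections $T_1$ and $T_2$. A collection $\{ \la_j, \al_j \}_{j \in J}$ is the spectral data of some problem $L(\sigma, T_1, T_2, H_2)$ if and only if it has the following properties.

(i) $\la_j \in \mathbb R$, $\al_j = \al_j^{\dagger} \ge 0$, $\al_j = \al_l$ whenever $\la_j = \la_l$, and $\rank \al_j$ is the number of indices $l$ with $\la_l = \la_j$.

(ii) The following asymptotics hold:
\begin{gather} \label{asymptla}
\rho_{nk} = n + r_k + \varkappa_{nk}, \quad (n, k) \in J, \quad \{ \varkappa_{nk} \} \in l_2, \\ \label{asymptal}
\sum_{s \colon r_s = r_k} \al'_{ns} = \frac{2}{\pi} (T_1 + n T_1^{\perp})(A_k + K_{nk})(T_1 + n T_1^{\perp}), \quad n \ge 1, \quad \{ \| K_{nk} \| \} \in l_2.
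\end{gather}

(iii) The sequence $\{ \vv^0(\cdot, \la_j) \chi_j \}_{j \in J}$ is complete in $\cH$, where $\{ \chi_l \colon \la_l = \la_j \}$ is a basis of $\Ran \al_j$ for each $j$.
\end{thm}

Let us restate these conditions. Condition (i) means that the $\la_j$ are real and the $\al_j$ have the form \eqref{alv} with linearly independent vectors $v_l$ in each sum. These vectors form a basis of $\Ran \al_j$, so (iii) is the completeness of the functions
$$
X_j := \vv^0(\cdot, \la_j) v_j, \quad j \in J.
$$
For $\la_j > 0$, put $b_j := (T_1 + \rho_j^{-1} T_1^{\perp}) v_j$, so that $\vv(\cdot, \la_j) v_j = y(\cdot, \rho_j) b_j$ and $X_j = y^0(\cdot, \rho_j) b_j$. For large $\nu \in \cN$, let $B_{\nu}$ be the matrix with the columns $b_j$, $j \in \Lambda_{\nu}$. It has $\rank \Pi_{\nu}$ columns.

Suppose that \eqref{asymptla} holds. For large $\nu = n + r_k$, a value $\la_j$ with $j \in \Lambda_{\nu}$ does not occur outside $\Lambda_{\nu}$. So the left-hand side of \eqref{asymptal} equals $\sum_{j \in \Lambda_{\nu}} v_j v_j^{\dagger}$, where $v_j = (T_1 + n T_1^{\perp})(I + O(n^{-1})) b_j$. Hence \eqref{asymptal} is equivalent to
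\begin{equation} \label{asymptB}
B_{\nu} B_{\nu}^{\dagger} = \sum_{j \in \Lambda_{\nu}} b_j b_j^{\dagger} = \frac{2}{\pi} \Pi_{\nu} + O(\eps_{\nu}), \quad \nu \to \iy.
\end{equation}
Here we have used that each of the two relations makes the vectors $b_j$ bounded.

\section{Estimates}

The first two lemmas of this section compare $y$ with $y^0$. The other two do not involve the differential equation. For a function $f$ on $[1, \iy)$, define the norm
$$
[f] := \Bigl( \sum_{n = 1}^{\iy} \sup_{n \le \rho \le n + 1} \| f(\rho) \|^2 \Bigr)^{1/2}.
$$

\begin{lem} \label{lem:est}
For every problem $L$, there is a function $\de(\rho)$ with $[\de] < \iy$ such that, for $\rho \ge 1$,
\begin{gather} \label{esty}
\| y(\cdot, \rho) - y^0(\cdot, \rho) \|_{L_2(0, \pi)} \le \de(\rho), \\ \label{estb}
\| (e^{2 \pi i \rho} - \Omega) b \| \le \de(\rho) \| b \| \quad \text{whenever} \quad V_2(y(\cdot, \rho) b) = 0.
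\end{gather}
\end{lem}

\begin{proof}
By \eqref{eqv}, the column $w := \binom{y}{z}$ satisfies
\begin{equation} \label{sys}
w' = (\rho \Gamma + \Sigma + \rho^{-1} \Sigma_1) w, \quad
\Gamma := \begin{pmatrix} 0 & I \\ -I & 0 \end{pmatrix}, \quad
\Sigma := \begin{pmatrix} \sigma & 0 \\ 0 & -\sigma \end{pmatrix}, \quad
\Sigma_1 := \begin{pmatrix} 0 & 0 \\ -\sigma^2 & 0 \end{pmatrix}.
\end{equation}
Moreover, $w(0) = \binom{T_1}{T_1^{\perp}}$ and $w^0 = e^{\rho x \Gamma} w(0)$, where $e^{\theta \Gamma} = \cos \theta + \Gamma \sin \theta$ is unitary for real $\theta$. Since $\Sigma \Gamma = -\Gamma \Sigma$, the function $e^{-\rho x \Gamma} w$ solves the linear system with the coefficient matrix
$$
S(x, \rho) := \Sigma(x) e^{2 \rho x \Gamma} + \rho^{-1} e^{-\rho x \Gamma} \Sigma_1(x) e^{\rho x \Gamma}.
$$
For $\rho \ge 1$, we have $\| S \| \le q := \| \sigma \| + \| \sigma \|^2 \in L_1(0, \pi)$. Put
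$$
R(x, \rho) := \| w - w^0 \| = \| e^{-\rho x \Gamma} w - w(0) \|, \qquad a(x, \rho) := \Bigl\| \int_0^x S(s, \rho) \, ds \Bigr\|.
$$
Then $R \le a + \int_0^x q R \, ds$, and Gronwall's inequality gives $R \le a + C \int_0^x q a \, ds$.

If $f(\rho) = \int_0^x h(s) e^{\pm 2 i \rho s} \, ds$, then $[f]^2 \le \int_{\mathbb R} (2 |f|^2 + |f'|^2) \, d\rho \le C \| h \|_{L_2}^2$ by Plancherel's theorem. Also $[\rho^{-1}] < \iy$. Thus $[a(x, \cdot)] \le C$, and Minkowski's inequality yields
\begin{equation} \label{estR}
[R(x, \cdot)] \le C, \quad x \in [0, \pi].
\end{equation}
Therefore $\de(\rho) := C (\rho^{-1} + R(\pi, \rho) + \| R(\cdot, \rho) \|_{L_2(0, \pi)})$, $C \ge 1$, satisfies $[\de] < \iy$ and \eqref{esty}.

The condition $V_2(y b) = 0$ means that $T_2^{\perp} y(\pi, \rho) b = 0$ and $T_2 z(\pi, \rho) b = \rho^{-1} H_2 y(\pi, \rho) b$. Together with \eqref{Wy}, this gives $\| W^0(\rho) b \| \le C (\rho^{-1} + R(\pi, \rho)) \| b \|$. Now \eqref{estb} follows from \eqref{WOmega}, if the constant in $\de$ is large enough.
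\end{proof}

\begin{lem} \label{lem:trans}
There is a bounded and boundedly invertible operator $\cU$ in $\cH$ such that $\vv(\cdot, \la) = \cU \vv^0(\cdot, \la)$ for all $\la$.
\end{lem}

\begin{proof}
The function $D(x, \rho) := y - y^0$ is entire in $\rho$, the part $D T_1$ is even, and $D T_1^{\perp}$ is odd. Since $\| e^{\rho x \Gamma} \| = e^{x |\mathrm{Im}\, \rho|}$, Gronwall's inequality for \eqref{sys} with complex $|\rho| \ge 1$ gives $D = O(e^{x |\mathrm{Im}\, \rho|})$. By \eqref{estR} and parity, $\int_{\mathbb R} \| D(x, \rho) \|^2 \, d\rho \le C$ uniformly in $x$. The Paley-Wiener theorem represents $D T_1$ as a cosine transform and $D T_1^{\perp}$ as a sine transform over $(0, x)$. That is,
$$
y(x, \rho) = y^0(x, \rho) + \int_0^x K(x, t) y^0(t, \rho) \, dt,
$$
and $K$ is square integrable over $0 < t < x < \pi$ by Plancherel's theorem. Cancel the right factor $T_1 + \rho T_1^{\perp}$; the case $\rho = 0$ follows by continuity. The operator $\cU := I + K$ is invertible, because $K$ is a Volterra operator with a square integrable kernel.
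\end{proof}

The next lemma is the counting argument used in both parts of the proof.

\begin{lem} \label{lem:count}
Suppose that $Y_j \in \cH$ and $\mu_j \in \cN$, $j \in J$, satisfy $\mu_j \to \iy$,
$$
\sum_j |(Y_j, f)|^2 = \| f \|_{\cH}^2 \quad \text{for all} \:\: f \in \cH, \qquad \sum_j \dist(Y_j, E_{\mu_j})^2 < \iy.
$$
Then
$$
\sum_{j \colon \mu_j \le N} \| Y_j \|_{\cH}^2 - \# \{ j \in J \colon \nu_j \le N \} \to 0 \quad \text{as} \:\: N \to \iy, \:\: N \in \mathbb R.
$$
\end{lem}

\begin{proof}
Put $Q_N := \sum_{\nu \le N} P_{\nu}$. By Lemma~\ref{lem:zero}, $\rank Q_N = \# \{ j \colon \nu_j \le N \}$. Summing Parseval's equality over an orthonormal basis of $\Ran Q_N$, we get $\rank Q_N = \sum_j \| Q_N Y_j \|_{\cH}^2$. So the difference in question equals
$$
\sum_{j \colon \mu_j \le N} \| (I - Q_N) Y_j \|_{\cH}^2 - \sum_{j \colon \mu_j > N} \| Q_N Y_j \|_{\cH}^2.
$$
For each $j$, the corresponding term is at most $\dist(Y_j, E_{\mu_j})^2$ in modulus and tends to zero as $N \to \iy$. The claim follows by dominated convergence.
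\end{proof}

\begin{lem} \label{lem:matr}
For any matrices $B_{\nu}$ with $m$ rows and $\rank \Pi_{\nu}$ columns, relation \eqref{asymptB} is equivalent to the pair of relations
\begin{equation} \label{asymptB2}
B_{\nu} = \Pi_{\nu} B_{\nu} + O(\eps_{\nu}), \qquad B_{\nu}^{\dagger} B_{\nu} = \frac{2}{\pi} I + O(\eps_{\nu}).
\end{equation}
\end{lem}

\begin{proof}
In an orthonormal basis adapted to $\Pi_{\nu}$, write $\sqrt{\pi/2} \, B_{\nu} = \binom{G_1}{G_2}$, where the block $G_1$ corresponds to $\Ran \Pi_{\nu}$ and so is square. Relation \eqref{asymptB} says that $G_1 G_1^{\dagger} - I$, $G_2 G_1^{\dagger}$, and $G_2 G_2^{\dagger}$ are $O(\eps_{\nu})$. Relations \eqref{asymptB2} say that $G_2$ and $G_1^{\dagger} G_1 - I$ are $O(\eps_{\nu})$. Since $G_1$ is square, $\| G_1 G_1^{\dagger} - I \| = \| G_1^{\dagger} G_1 - I \|$. In both cases $G_1$ and $G_1^{-1}$ are bounded for large $\nu$, and the equivalence follows.
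\end{proof}

\section{Proof of necessity}

Let $Y_j = \vv(\cdot, \la_j) v_j$ be an orthonormal basis of eigenfunctions of $L$. Condition (i) follows from Lemma~\ref{lem:weight}. Condition (iii) holds because $X_j = \cU^{-1} Y_j$ by Lemma~\ref{lem:trans}. It remains to prove (ii).

Let $\mu_j$ be the point of $\cN$ nearest to $\mathrm{Re}\, \rho_j$ (the smaller one, if there are two). This sequence is non-decreasing and tends to infinity. For large $\nu \in \cN$, put $\eps_{\nu} := \sup_{|\rho - \nu| \le 1/2} \de(\rho)$. Then $\{ \eps_{\nu} \} \in l_2$.

Consider a large $j$ and write $\nu = \mu_j$. The function $Y_j = y(\cdot, \rho_j) b_j$ satisfies $V_2(Y_j) = 0$, so \eqref{estb} applies to $b_j$. The matrix $\Omega$ is unitary, and $e^{2 \pi i \nu}$ is its eigenvalue nearest to $e^{2 \pi i \rho_j}$. Therefore
\begin{equation} \label{near}
|\rho_j - \nu| \le C \eps_{\nu}, \qquad \| b_j - \Pi_{\nu} b_j \| \le C \eps_{\nu} \| b_j \|.
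\end{equation}
Together with \eqref{esty}, this gives $Y_j = y^0(\cdot, \nu) \Pi_{\nu} b_j + O(\eps_{\nu} \| b_j \|)$ in $\cH$. Taking norms and using Lemma~\ref{lem:zero}, we see that $\| b_j \|^2 \to 2/\pi$. Thus
\begin{equation} \label{close}
Y_j = y^0(\cdot, \nu) \Pi_{\nu} b_j + O(\eps_{\nu}) \quad \text{in} \:\: \cH,
\end{equation}
where the first term belongs to $E_{\nu}$.

In particular, if $\nu$ is large, then $\| P_{\nu} Y_j \|_{\cH}^2 \ge 1/2$ for all $j$ with $\mu_j = \nu$. Since $\sum_j \| P_{\nu} Y_j \|_{\cH}^2 = \dim E_{\nu} \le m$, there are at most $2m$ such indices. Hence $\sum_j \dist(Y_j, E_{\mu_j})^2 < \iy$. By Lemma~\ref{lem:count}, the integer
$$
\# \{ j \colon \mu_j \le N \} - \# \{ j \colon \nu_j \le N \}
$$
tends to zero, so it vanishes for all large $N$. Both $\{ \mu_j \}$ and $\{ \nu_j \}$ are non-decreasing, and therefore $\mu_j = \nu_j$ for all large $j$. The first estimate in \eqref{near} now becomes \eqref{asymptla}.

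Finally, for $j, l \in \Lambda_{\nu}$, relations \eqref{near}, \eqref{close} and Lemma~\ref{lem:zero} give $(Y_j, Y_l) = \frac{\pi}{2} b_j^{\dagger} b_l + O(\eps_{\nu})$. The functions $Y_j$ are orthonormal, so this and \eqref{near} yield \eqref{asymptB2}. By Lemma~\ref{lem:matr}, we obtain \eqref{asymptB}, that is, \eqref{asymptal}. Necessity is proved.

\section{Main equation}

From now on, $\{ \la_j, \al_j \}_{j \in J}$ is a collection with properties (i)-(iii), and $v_j$, $b_j$, $X_j$ are defined as at the end of Section~2. Introduce the kernels
\begin{equation} \label{defFN}
F_N(t, s) := \sum_{\nu \in \cN, \, \nu \le N} \Bigl( \sum_{j \in \Lambda_{\nu}} X_j(t) X_j(s)^{\dagger} - P_{\nu}(t, s) \Bigr).
\end{equation}
A kernel and its integral operator in $\cH$ are denoted by the same letter. For an operator $G$ in $\cH$, we write $G_x$ for its compression to $L_2((0, x); \mathbb C^m)$.

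\begin{lem} \label{lem:F}
(a) As $N \to \iy$, the functions $F_N(\cdot, s)$ converge in $L_2(0, \pi)$, uniformly in $s \in [0, \pi]$, to a limit $F(\cdot, s)$.

(b) There are Hermitian matrices $c_N$ such that $2 c_N T_1 = F_N(0, 0)$ and the functions $F_N(x, x) - c_N$ converge in $L_2(0, \pi)$ to a limit $h(x)$.

(c) The operator $G := I + F$ satisfies $G \ge \eta I$ for some $\eta > 0$, and
\begin{equation} \label{frame}
(f, G f) = \sum_{j \in J} |(X_j, f)|^2, \quad f \in \cH.
\end{equation}
\end{lem}

\begin{proof}
Fix $N_0 > 0$ such that $\la_j > 0$ whenever $\nu_j > N_0$. For $N > N_0$, put
$$
\omega_N(t) := \sum_{N_0 < \nu \le N} \Bigl( \sum_{j \in \Lambda_{\nu}} e^{i \rho_j t} b_j b_j^{\dagger} - \frac{2}{\pi} e^{i \nu t} \Pi_{\nu} \Bigr).
$$
By \eqref{asymptla} and \eqref{asymptB}, the term with index $\nu$ equals $e^{i \nu t}(K_{\nu} + t K_{\nu}') + O(\eps_{\nu}^2)$ on $[-2\pi, 2\pi]$, where $K_{\nu}$ and $K_{\nu}'$ are constant matrices of size $O(\eps_{\nu})$. For each $k$, the functions $e^{i (n + r_k) t}$ are orthogonal on this interval. So $\omega_N$ converges in $L_2(-2\pi, 2\pi)$. By \eqref{y0} and Lemma~\ref{lem:zero},
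\begin{multline*}
F_N(t, s) = F_{N_0}(t, s) + \tfrac14 \bigl( \Theta^{-1} \omega_N(t - s) \Theta + \Theta \omega_N(s - t) \Theta^{-1} \bigr) \\ + \tfrac14 \bigl( \Theta^{-1} \omega_N(t + s) \Theta^{-1} + \Theta \omega_N(-t - s) \Theta \bigr).
\end{multline*}
This proves (a). For $t = s$, the second summand on the right is the constant matrix $\frac12 (T_1 \omega_N(0) T_1 + T_1^{\perp} \omega_N(0) T_1^{\perp})$, and the third one converges in $L_2(0, \pi)$. Also $F_N(0, 0) = F_{N_0}(0, 0) + T_1 \omega_N(0) T_1$ and $F_{N_0}(0, 0) T_1 = F_{N_0}(0, 0)$. Hence (b) holds with
\begin{equation} \label{defc}
c_N := \tfrac12 \bigl( F_{N_0}(0, 0) + T_1 \omega_N(0) T_1 + T_1^{\perp} \omega_N(0) T_1^{\perp} \bigr).
\end{equation}

By (a), $F_N \to F$ in the Hilbert-Schmidt norm. Letting $N \to \iy$ in the equality
$$
(f, F_N f) + \sum_{\nu \le N} \| P_{\nu} f \|_{\cH}^2 = \sum_{j \colon \nu_j \le N} |(X_j, f)|^2,
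$$
we get \eqref{frame}. So $G \ge 0$, and $G$ is injective by (iii). Since $F$ is compact, $G$ is invertible, which proves (c).
\end{proof}

Since $G_x \ge \eta I$, the \textit{main equation} (the Gelfand-Levitan equation)
\begin{equation} \label{main}
\ga(x, t) + \int_0^x F(t, s) \ga(x, s) \, ds = F(t, x), \quad 0 < t < x,
\end{equation}
has the unique solution $\ga(x, \cdot) = G_x^{-1} F(\cdot, x)$ for every $x \in (0, \pi]$. Define
\begin{equation} \label{defsi}
\sigma(x) := -2 h(x) + 2 \bigl( F(\cdot, x), G_x^{-1} F(\cdot, x) \bigr)_x.
\end{equation}

\begin{thm} \label{thm:gram}
The function \eqref{defsi} is Hermitian and square integrable. The solution $\vv$ of equation \eqref{eqv} with this $\sigma$ satisfies
\begin{equation} \label{gram}
\bigl( \vv(\cdot, \mu), \vv(\cdot, \la) \bigr) = \bigl( \vv^0(\cdot, \mu), G^{-1} \vv^0(\cdot, \la) \bigr), \quad \la, \mu \in \mathbb R.
\end{equation}
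\end{thm}

\begin{proof}
Put $G^N := I + F_N$. By Lemma~\ref{lem:F}, $G^N \ge \frac{\eta}{2} I$ for large $N$, and $(G_x^N)^{-1} \to G_x^{-1}$ in norm, uniformly in $x$. Let $\sigma_N$ be defined by \eqref{defsi} with $F_N$, $G^N$, and $F_N(x, x) - c_N$ in place of $F$, $G$, and $h(x)$. These functions are Hermitian, and $\sigma_N \to \sigma$ in $L_2$ by Lemma~\ref{lem:F}(a),(b). Since $\vv$ depends continuously on $\sigma$, it suffices to prove \eqref{gram} for $\sigma_N$ and $G^N$. We fix a large $N$ and drop it from the notation.

Now $F(t, s)$ is a finite sum of terms $\pm \vv^0(t, \theta) a a^{\dagger} \vv^0(s, \theta)^{\dagger}$ with $\theta \in \mathbb R$, $a \in \mathbb C^m$. In particular, $F_{tt} = F_{ss}$. (Subscripts $x$, $t$, $s$ of $F$, $g$, $\ga$ denote partial derivatives.) Along with \eqref{main}, consider the equation
\begin{equation} \label{eqg}
g(x, t) + \int_0^x F(t, s) g(x, s) \, ds = \vv^0(t, \la).
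\end{equation}
The kernel is degenerate, so both equations reduce to non-singular linear algebraic systems with smooth coefficients. Thus $\ga$ and $g$ are smooth for $0 \le t \le x \le \pi$. Put $u(x) := g(x, x)$ and $\beta(x) := \ga(x, x)$. By \eqref{main} and \eqref{defsi}, $\sigma = 2c - 2\beta$. We claim that $u = \vv(\cdot, \la)$.

Differentiating \eqref{eqg} and \eqref{main} with respect to $x$, we get
\begin{equation} \label{dx}
g_x = -\ga u, \qquad G_x \ga_x = F_s(\cdot, x) - F(\cdot, x) \beta, \qquad u' = g_t(x, x) - \beta u.
\end{equation}
Next, apply $\partial_t^2 + \la$ to \eqref{eqg}, replace $F_{tt}$ by $F_{ss}$, and integrate by parts twice. The terms at $s = 0$ vanish. Indeed, $F(t, 0) T_1^{\perp} = F_s(t, 0) T_1 = 0$, while $T_1^{\perp} g(x, 0) = T_1 g_t(x, 0) = 0$ by \eqref{eqg}. Using \eqref{dx}, we obtain
$$
G_x (g_{tt} + \la g) = F(\cdot, x) g_t(x, x) - F_s(\cdot, x) u = G_x (\ga u' - \ga_x u).
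$$
Hence $g_{tt} = -\la g + \ga u' - \ga_x u$. The first relation in \eqref{dx} gives $g_{xt} = -\ga_t u$ and $g_{xx} = -\ga_x u - \ga u'$. Therefore
$$
u'' = (g_{tt} + 2 g_{xt} + g_{xx})(x, x) = -\la u - 2 \beta' u = (\sigma' - \la) u,
$$
which is equation \eqref{eqv} for the smooth function $\sigma$. At $x = 0$, we have $u(0) = T_1$, $\beta(0) = F(0, 0) = F(0, 0) T_1$, and
$$
u^{[1]}(0) = T_1^{\perp} - \beta(0) T_1 - (2c - 2\beta(0)) T_1 = T_1^{\perp} + F(0, 0) - 2 c T_1 = T_1^{\perp}.
$$
This proves the claim.

Let $g^{\mu}$ be the solution of \eqref{eqg} with $\mu$ in place of $\la$. Since $G_x$ is self-adjoint,
$$
\bigl( \vv^0(\cdot, \mu), \ga(x, \cdot) \bigr)_x = \bigl( g^{\mu}(x, \cdot), F(\cdot, x) \bigr)_x = \bigl( \vv^0(x, \mu) - \vv(x, \mu) \bigr)^{\dagger},
$$
where the last step is \eqref{eqg} at $t = x$. Together with $g_x = -\ga u$, this gives
$$
\frac{d}{dx} \bigl( \vv^0(\cdot, \mu), g(x, \cdot) \bigr)_x = \vv^0(x, \mu)^{\dagger} u(x) - \bigl( \vv^0(\cdot, \mu), \ga(x, \cdot) \bigr)_x u(x) = \vv(x, \mu)^{\dagger} \vv(x, \la).
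$$
Integration over $(0, \pi)$ yields \eqref{gram}.
\end{proof}

\section{Proof of sufficiency}

Take $\sigma$ from \eqref{defsi} and put $Y_j := \vv(\cdot, \la_j) v_j$. Note that estimate \eqref{esty} and Lemma~\ref{lem:trans} do not depend on the boundary condition at $\pi$, so they apply to this $\sigma$.

\begin{lem} \label{lem:onb}
The sequence $\{ Y_j \}_{j \in J}$ is an orthonormal basis of $\cH$.
\end{lem}

\begin{proof}
We have $Y_j = \cU X_j$, so \eqref{gram} gives $(\cU X_j, \cU X_l) = (X_j, G^{-1} X_l)$. The functions $X_j$ are complete, whence $\cU^* \cU = G^{-1}$. Since $\cU$ is invertible, $\cU G \cU^* = I$. By \eqref{frame},
\begin{equation} \label{pars}
\sum_j |(Y_j, f)|^2 = (\cU^* f, G \cU^* f) = \| f \|_{\cH}^2, \quad f \in \cH.
\end{equation}
Taking $f = Y_l$, we get
\begin{equation} \label{defect}
\sum_{j \ne l} |(Y_j, Y_l)|^2 = \| Y_l \|_{\cH}^2 \bigl( 1 - \| Y_l \|_{\cH}^2 \bigr).
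\end{equation}
In particular, $\| Y_l \|_{\cH} \le 1$.

By \eqref{asymptB} and Lemma~\ref{lem:matr}, the vectors $b_j$ are bounded and $b_j = \Pi_{\nu} b_j + O(\eps_{\nu})$ for $j \in \Lambda_{\nu}$. Together with \eqref{asymptla} and \eqref{esty}, this gives \eqref{close} with $\nu = \nu_j$. So Lemma~\ref{lem:count} applies with $\mu_j = \nu_j$ and shows that
$$
\sum_{j \colon \nu_j \le N} \bigl( 1 - \| Y_j \|_{\cH}^2 \bigr) \to 0, \quad N \to \iy.
$$
The terms are non-negative, so they all vanish. Now \eqref{defect} gives orthogonality, and \eqref{pars} gives completeness.
\end{proof}

\begin{thm} \label{thm:sd}
There is a matrix $H_2 = H_2^{\dagger} = T_2 H_2 T_2$ such that $\{ \la_j, \al_j \}_{j \in J}$ are the spectral data of $L(\sigma, T_1, T_2, H_2)$.
\end{thm}

\begin{proof}
Let $\mathcal L$ be the linear span of the functions $Y_j$. They satisfy $V_1(Y_j) = 0$, and $(\la_j - \la_l)(Y_j, Y_l) = 0$ for all $j$ and $l$ by Lemma~\ref{lem:onb}. Hence \eqref{lagr} implies
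\begin{equation} \label{sym}
Y(\pi)^{\dagger} Z^{[1]}(\pi) = Y^{[1]}(\pi)^{\dagger} Z(\pi), \quad Y, Z \in \mathcal L.
\end{equation}
Let $T$ be the orthogonal projection onto $\{ Y(\pi) \colon Y \in \mathcal L \}$. Define $H_2$ by
\begin{equation} \label{defH}
H_2 Y(\pi) := T Y^{[1]}(\pi), \quad Y \in \mathcal L, \qquad H_2 T^{\perp} := 0.
\end{equation}
This definition is correct: if $Y(\pi) = 0$, then $T Y^{[1]}(\pi) = 0$ by \eqref{sym}. Clearly $H_2 = T H_2 T$, and \eqref{sym} shows that $H_2$ is Hermitian. Thus $\{ Y_j \}$ is an orthonormal basis of eigenfunctions of the problem $L(\sigma, T_1, T, H_2)$. So the numbers $\la_j$ are all its eigenvalues, with the correct multiplicities, and its weight matrices are $\al_j$ by Lemma~\ref{lem:weight}.

It remains to check that $T = T_2$. Put $\Omega_T := \Theta (T - T^{\perp}) \Theta$. Estimate \eqref{estb} for the problem just constructed gives $(e^{2 \pi i \rho_j} - \Omega_T) b_j \to 0$. On the other hand, $(e^{2 \pi i \rho_j} - \Omega) b_j \to 0$ by \eqref{asymptla} and \eqref{asymptB2}. Hence $(\Omega - \Omega_T) b_j \to 0$. By \eqref{asymptB}, $\sum_{k = 1}^m b_{nk} b_{nk}^{\dagger} \to \frac{2}{\pi} I$ as $n \to \iy$. Therefore $\Omega_T = \Omega$, and $T = T_2$ by \eqref{Omega}.
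\end{proof}

This completes the proof of Theorem~\ref{thm:nsc}. The proof also gives the following reconstruction procedure.

\begin{alg}
Let $T_1$, $T_2$, and a collection $\{ \la_j, \al_j \}_{j \in J}$ with properties (i)-(iii) be given.

\begin{enumerate}
\item Find $r_k$ and $A_k$ by diagonalizing the matrix $\Omega$ from \eqref{Omega}, and choose vectors $v_j$ satisfying \eqref{alv}.
\item Construct $F_N$ and $c_N$ by \eqref{defFN} and \eqref{defc}, and find the limits $F$ and $h$ of Lemma~\ref{lem:F}.
\item Solve the main equation \eqref{main} and compute $\sigma$ by \eqref{defsi}.
\item Compute $Y_j = \vv(\cdot, \la_j) v_j$ and find $H_2$ from \eqref{defH} with $T = T_2$.
\end{enumerate}
\end{alg}

\end{document}
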